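\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Fibers and stationary measures in minimal systems]{Fibers and stationary measures in minimal group actions with bounded independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,G)$ be a minimal action of a countably infinite group, and let $N\le e^{h^*_{top}(X,G)}$ be the supremum of the lengths of its essential IT-tuples. We prove that if $X$ carries an invariant measure, then almost every fiber over the maximal equicontinuous factor is an IT-set, and so has at most $N$ points. This confirms a conjecture of Huang, Lian, Shao and Ye for all amenable groups. When $N$ is finite, the invariant measure is also necessary for the bound. For an arbitrary minimal action we prove the same statement relative to a strongly proximal base, which extends Glasner's structure theorem from $N=1$ to every finite $N$. Finally, for every generating random walk on $G$, the number of ergodic stationary measures, counted with entropy weights, is at most $N$.
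\end{abstract}

\maketitle

\section{Introduction}
In what follows $G$ is a countably infinite discrete group, and a \textbf{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space. Measures are Borel probability measures. For a minimal $G$-system, $\pi_{eq}:X\to X_{eq}$ denotes the map onto the maximal equicontinuous factor, and $\nu$ denotes the unique invariant measure of $X_{eq}$. We compare three invariants:
\begin{itemize}
\item $K(X,G)\in\mathbb N\cup\{\infty\}$, the $\nu$-almost sure value of $|\pi_{eq}^{-1}(y)|$, which exists by ergodicity;
\item $N(X,G)$, the supremum of the lengths of the essential IT-tuples, with $N(X,G)=1$ if there are none;
\item $h^*_{top}(X,G)$, the supremum of the topological sequence entropies.
\end{itemize}
One always has $\log N(X,G)\le h^*_{top}(X,G)$, and $N(X,G)=1$ exactly when the system is tame \cite{KL}. A subset of $X$ is an \textbf{IT-set} if every tuple of two or more distinct points of it is an IT-tuple. The remaining definitions are in Section 2.

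For a tame minimal system with an invariant measure, Glasner \cite{G18} proved that $\pi_{eq}$ is almost one to one, and Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} proved that $K(X,G)=1$. Huang, Lian, Shao and Ye \cite[Conjecture 1]{HLSY} conjectured that $\pi_{eq}$ is almost finite to one whenever $N(X,G)<\infty$. Some restriction is needed (Remark \ref{r-sharp}), and the conjecture is understood for amenable $G$, as in \cite{LXZ}.

Liu, Wang and Xu \cite{LWX} obtained $\log K(X,G)\le h^*_{top}(X,G)$ for abelian $G$. Liu, Xu and Zhang \cite{LXZ} then showed that almost every fiber of $\pi_{eq}$ is an IT-set if the system is incontractible, or if it has an invariant measure and satisfies the local Bronstein condition. This gave the conjecture for virtually nilpotent groups, and they noted that removing the local Bronstein condition would give it in full. For amenable $G$, Liu \cite{L} recently proved $d\le N(X,G)$, where the conditional topomorphic degree $d\le K(X,G)$ counts only the points of a fiber that are seen by invariant measures. Our first result bounds the whole fiber and needs only an invariant measure.

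\begin{thm}\label{t-inv}
Let $(X,G)$ be a minimal $G$-system with an invariant measure. Then $\pi_{eq}^{-1}(y)$ is an IT-set for all $y$ in a residual subset of $X_{eq}$ of full $\nu$-measure. In particular,
\[
K(X,G)\le N(X,G)\le e^{h^*_{top}(X,G)}.
\]
\end{thm}

Every action of an amenable group has an invariant measure, so the next corollary settles the conjecture. It also shows that the hypothesis of Theorem \ref{t-inv} cannot be weakened when $N(X,G)$ is finite.

\begin{cor}\label{c-dich}
Let $(X,G)$ be a minimal $G$-system with $N(X,G)<\infty$.
\begin{itemize}
\item[(1)] If $X$ has an invariant measure, then $\pi_{eq}$ is almost $k$ to one for some $k\le K(X,G)\le N(X,G)$.
\item[(2)] If $X$ has no invariant measure, then $K(X,G)=\infty$.
\end{itemize}
\end{cor}

Thus a minimal system satisfies $K(X,G)\le N(X,G)$ if and only if it has an invariant measure or $N(X,G)=\infty$.

\begin{rem}\label{r-sharp}
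For each $k\ge2$ there is a Toeplitz $\mathbb Z$-subshift with $k$ ergodic measures and $h^*_{top}=\log k$ \cite{GLM}. These measures are mutually singular and project to $\nu$, so $K\ge k$. Hence both inequalities in Theorem \ref{t-inv} are equalities for this subshift. Case (2) of Corollary \ref{c-dich} occurs for the circle action in \cite[Remark 1.3]{LWX}, which is null by \cite{GM} and has a trivial maximal equicontinuous factor.
\end{rem}

The circle action is strongly proximal. Our second result says that strong proximality is the only obstruction: over a strongly proximal base, Theorem \ref{t-inv} holds for every minimal system. For an isometric extension $Z\to Y$, we write $\lambda_y$ for the Haar measure of the fiber $Z_y$.

\begin{thm}\label{t-all}
Let $(X,G)$ be any minimal $G$-system. There are a minimal strongly proximal $G$-system $Y$, a minimal subsystem $\widetilde X\subset X\times Y$, and a factorization
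\[
\widetilde X\xrightarrow{\ \pi\ }Z\xrightarrow{\ \psi\ }Y
\]
of the second projection, with the following properties.
\begin{itemize}
\item[(1)] The map $\psi\pi$ is open and has a relatively invariant measure, and $\psi$ is its maximal isometric factor.
\item[(2)] Let $Z_0$ be the set of $z\in Z$ such that the first projection maps $\pi^{-1}(z)$ bijectively onto an IT-set of $X$. Then $Z_0$ is residual, and $\lambda_y(Z_0)=1$ for every $y\in Y$.
\item[(3)] If $N(X,G)<\infty$, then $|\pi^{-1}(z)|\le N(X,G)$ on $Z_0$, and $\pi$ is almost $k$ to one for some $k\le N(X,G)$.
\end{itemize}
One can take $Y$ to be a point if and only if $X$ has an invariant measure.
\end{thm}

When $N(X,G)=1$ this gives the tower in Glasner's structure theorem for tame minimal systems \cite{G18}, together with a fiberwise form of the regularity theorem of \cite{FGJO}. Theorems \ref{t-inv} and \ref{t-all} are both deduced from one statement about extensions.

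\begin{thm}\label{t-rel}
Let $\phi:X\to Y$ be an open factor map of minimal $G$-systems with a relatively invariant measure, and let $X\xrightarrow{\pi}Z\xrightarrow{\psi}Y$ be its maximal isometric factor. Then the set of $z\in Z$ for which $\pi^{-1}(z)$ is an IT-set is residual and has full $\lambda_y$-measure for every $y\in Y$.
\end{thm}

The other main inequality of \cite{LWX} is $\sum_\mu e^{h^*_\mu(G)}\le e^{h^*_{top}(X,G)}$, where $\mu$ runs over the ergodic invariant measures and $h^*_\mu(G)$ is the supremum of the sequence entropies of $\mu$. For amenable groups Liu \cite{L} strengthened it, replacing in particular the right side by $N(X,G)$. The sum is empty if there is no invariant measure, but stationary measures always exist. Call a probability measure $m$ on $G$ \textbf{generating} if its support generates $G$ as a semigroup. In Section 2.3 we attach to each $m$-stationary measure $\mu$ a number $h^m_\mu(G)\in[0,\infty]$, which equals $h^*_\mu(G)$ when $\mu$ is invariant.

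\begin{thm}\label{t-stat}
Let $(X,G)$ be any minimal $G$-system, let $m$ be generating, and let $\mathcal M^e_m(X,G)$ be the set of ergodic $m$-stationary measures. Then
\[
\sum_{\mu\in\mathcal M^e_m(X,G)}e^{h^m_\mu(G)}\le N(X,G).
\]
In particular, there are at most $N(X,G)$ ergodic $m$-stationary measures, and a tame minimal system has exactly one.
\end{thm}

The examples in Remark \ref{r-sharp} show that this bound is attained as well.

The proof of Theorem \ref{t-rel} combines two earlier ideas. One is a saturation property of extensions with a relatively invariant measure, due to McMahon \cite{Mc} and McMahon and Wu \cite{MW}. It takes the place of the Bronstein conditions in \cite{LWX,LXZ}. The other is the use of small translates of a set of positive Haar measure to produce independence, which comes from \cite{FGJO} and was developed in \cite{HLSY,LXZ}. Theorem \ref{t-stat} has a separate proof, based on a criterion for infinite independence in terms of a mean on $G$.

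Section 2 contains background. Theorem \ref{t-rel}, Theorem \ref{t-inv} and Corollary \ref{c-dich} are proved in Section 3, Theorem \ref{t-all} in Section 4, and Theorem \ref{t-stat} in Section 5. The appendix identifies $h^m_\mu(G)$ for invariant $\mu$.

\section{Preliminary}
We write $\mathcal M(X)$ for the space of measures on $X$ with the weak$^*$ topology, and $2^X$ for the space of nonempty closed subsets with the Hausdorff metric.

\subsection{Independence set}
A set $F\subset G$ is an \emph{independence set} for a tuple $(V_1,\dots,V_k)$ of subsets of $X$ if $\bigcap_{g\in F'}g^{-1}V_{\sigma(g)}\ne\emptyset$ for every nonempty finite $F'\subset F$ and every $\sigma:F'\to\{1,\dots,k\}$. A point $(x_1,\dots,x_k)\in X^k$ is an \emph{IT-tuple} if $(V_1,\dots,V_k)$ has an infinite independence set whenever each $V_i$ is a neighborhood of $x_i$. It is \emph{essential} if $k\ge2$ and its entries are distinct.

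\begin{prop}[{\cite[Proposition 6.4]{KL}}]\label{p-KL}
The IT-tuples of length $k$ form a closed set, and factor maps send IT-tuples to IT-tuples. If closed sets $A_1,\dots,A_k$ have an infinite independence set, then $A_1\times\dots\times A_k$ contains an IT-tuple.
\end{prop}

Let $k\ge 2$ and let $V_1,\dots,V_k$ be pairwise disjoint. Suppose that $g_1,g_2,\ldots\in G$ satisfy
\begin{equation}\label{e-tree}
\bigcap_{s=1}^n g_s^{-1}V_{\sigma(s)}\neq\emptyset\quad\text{for all }n\in\mathbb N\text{ and }\sigma\in\{1,\dots,k\}^n.
\end{equation}
Then the $g_s$ are distinct, so they form an infinite independence set. If the $V_i$ are at distance greater than $\epsilon$ from each other, then \eqref{e-tree} gives $k^n$ points that are $(n,\epsilon)$-separated along $(g_s)$. Hence
\begin{equation}\label{e-Nh}
\log N(X,G)\le h^*_{top}(X,G).
\end{equation}

\subsection{Extensions}
Let $\phi:X\to Y$ be a factor map of minimal systems. Put $X_y=\phi^{-1}(y)$ and $X^n_Y=\bigcup_{y}(X_y)^n\subset X^n$. We use the following standard facts.
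\begin{itemize}
\item[(F1)] The image under $\phi$ of a nonempty open set has nonempty interior \cite{A}.
\item[(F2)] An upper or lower semicontinuous map $Y\to2^X$, such as $y\mapsto X_y$, is continuous at the points of a residual set \cite{Ku}.
\item[(F3)] If $k=\min_y|X_y|$ is finite, then $\phi$ is \emph{almost $k$ to one}, that is, $|X_y|=k$ on a residual set \cite[Proposition 2.15]{HLSY}.
\item[(F4)] Let $C\subset T\times T'$ be a closed subset of a product of compact metric spaces, with sections $C[t]\subset T'$. If $t\mapsto\tau_t\in\mathcal M(T')$ is continuous, then $t\mapsto\tau_t(C[t])=(\delta_t\times\tau_t)(C)$ is upper semicontinuous.
\item[(F5)] An invariant upper semicontinuous function on a minimal system is constant, since it attains its maximum on a closed invariant set.
\end{itemize}

A \emph{relatively invariant measure} for $\phi$ is a continuous equivariant map $y\mapsto\mu_y\in\mathcal M(X)$ with $\mu_y(X_y)=1$. A system is \emph{strongly proximal} if the orbit closure of every measure on it contains a Dirac mass.

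A \emph{fiber pseudometric} is a continuous invariant function on $X^2_Y$ that is a pseudometric on each $X_y$. The extension is \emph{isometric} if some fiber pseudometric is a metric on each $X_y$. The common zero set of all fiber pseudometrics is a closed invariant equivalence relation. Its quotient $X\xrightarrow{\pi}Z\xrightarrow{\psi}Y$ is the \emph{maximal isometric factor} of $\phi$. By the Lindel\"of property, the relation is the zero set of countably many fiber pseudometrics, hence of a single one, so $\psi$ is isometric. If $Y$ is a point, then $Z=X_{eq}$.

\begin{thm}[{\cite[Chapter 14]{A}}]\label{t-group}
Let $\psi:Z\to Y$ be an isometric extension of minimal systems. There are a minimal action of $G$ on a compact Hausdorff space $P$, a free continuous right action on $P$ of a compact group $\Gamma$ commuting with $G$, and a closed subgroup $L\le\Gamma$, such that $\psi$ is isomorphic to the natural map $P/L\to P/\Gamma$.
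\end{thm}

Let $q:P\to Z$ be the quotient map and $\vol$ the normalized Haar measure of $\Gamma$. The \emph{Haar measure} $\lambda_y$ of $Z_y$ is the image of $\vol$ under $\gamma\mapsto q(p\gamma)$, where $p$ is any point of $P$ above $y$. It has support $Z_y$, and $g\lambda_y=\lambda_{gy}$. If $Y$ is a point, it is therefore the measure $\nu$.

\subsection{Stationary measures and entropy}
Let $m$ be generating. A measure $\mu$ on $X$ is \emph{$m$-stationary} if $\sum_g m(g)\,g\mu=\mu$. It is \emph{ergodic} if it is an extreme point of the nonempty compact convex set of such measures. Ergodic invariant measures are ergodic stationary measures, and distinct ergodic stationary measures are mutually singular; see \cite[Chapter 2]{BQ}.

Put $m_n=\frac1n\sum_{j=1}^n m^{*j}$. For stationary $\mu$, define
\begin{align*}
h^m_\mu(G,\alpha)&=\inf_\beta\,\liminf_{n\to\infty}\sum_{g\in G}m_n(g)H_\mu(g^{-1}\alpha\mid\beta),\\
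h^m_\mu(G)&=\sup_\alpha h^m_\mu(G,\alpha),
\end{align*}
where $\alpha$ and $\beta$ are finite Borel partitions of $X$. The following proposition, proved in the appendix, shows that Theorem \ref{t-stat} contains the inequality of \cite{LWX} quoted before it. It is not used in the proof of that theorem.

\begin{prop}\label{p-ent}
If $\mu$ is invariant, then $h^m_\mu(G)=h^*_\mu(G)$ for every generating $m$.
\end{prop}

\section{Proof of Theorem \ref{t-rel} and Theorem \ref{t-inv}}
Let $\phi,\pi,\psi$ be as in Theorem \ref{t-rel}, and let $y\mapsto\mu_y$ be a relatively invariant measure. For open sets $U,U_1,\dots,U_n\subset X$, put
\[
U^*=\pi^{-1}(\Int\pi(U)),\qquad [U_1,\dots,U_n]=(U_1\times\dots\times U_n)\cap X^n_Y.
\]
We also write $\pi$ for the induced map $X^n_Y\to Z^n_Y$.

The first lemma is a version of the main result of \cite{MW}. We include a proof, which follows McMahon's method \cite{Mc}.

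\begin{lem}\label{l-sat}
Let $n\ge2$ and let $W\subset X_Y^n$ be closed and invariant. If $[U_1,\dots,U_n]\subset W$, then $[U_1^*,\dots,U_n^*]\subset W$.
\end{lem}

\begin{proof}
We first show that $Y_0=\{y:\supp\mu_y=X_y\}$ is dense. Let $U\subset X$ be nonempty and open. The set $O_U=\{y:\mu_y(U)>0\}$ is open. It is nonempty, because finitely many translates of $U$ cover $X$ and $y\mapsto\mu_y$ is equivariant. Applying this to $U\cap\phi^{-1}(O)$, for nonempty open $O\subset\phi(U)$, shows that $O_U$ is dense in $\phi(U)$. So $O_U\cup(Y\setminus\overline{\phi(U)})$ is open and dense. The intersection of these sets, over $U$ in a countable base, is contained in $Y_0$.

Next put $\tau_y=\mu_y^{\otimes(n-1)}$ and $W[x]=\{u\in X^{n-1}:(x,u)\in W\}$. By (F4) and (F5), $\tau_{\phi(x)}(W[x])$ is a constant $a$. By (F4), the functions
\[
b(x,x')=\tau_{\phi(x)}(W[x]\cap W[x']),\qquad c(x,x')=\tau_{\phi(x)}(W[x]\cup W[x'])
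\]
are upper semicontinuous on $X^2_Y$. Since $b+c=2a$, both are continuous. Thus $c-b$ is a fiber pseudometric, and the definition of $\pi$ gives
\begin{equation}\label{e-Mc}
\tau_{\phi(x)}(W[x]\,\triangle\, W[x'])=0\quad\text{whenever }\pi(x)=\pi(x').
\end{equation}

Let $(x',u)\in[U_1^*,U_2,\dots,U_n]$ lie above a point $y\in Y_0$. Choose $x\in U_1$ with $\pi(x)=\pi(x')$. The set $B=(U_2\times\dots\times U_n)\cap(X_y)^{n-1}$ is contained in $W[x]$. By \eqref{e-Mc}, $B\setminus W[x']$ is $\tau_y$-null. It is also relatively open in $(X_y)^{n-1}=\supp\tau_y$, so it is empty. Hence $(x',u)\in W$.

Since $\phi$ is open, the points above $Y_0$ are dense in $[U_1^*,U_2,\dots,U_n]$. So this whole set lies in $W$. The same argument applies in the other coordinates, one after another.
\end{proof}

\begin{lem}\label{l-int}
If $[U_1,\dots,U_n]\ne\emptyset$, then $[U_1\cap U_1^*,\dots,U_n\cap U_n^*]\ne\emptyset$.
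\end{lem}

\begin{proof}
The set $O_0=\bigcap_j\phi(U_j)$ is open and nonempty. Suppose that a nonempty open set $O_{j-1}\subset O_0$ has been chosen. By (F1) for $\pi$, the nonempty open set $U_j\cap\phi^{-1}(O_{j-1})$ meets $U_j^*$. So $O_j=O_{j-1}\cap\phi(U_j\cap U_j^*)$ is open and nonempty. For $y\in O_n$, the fiber $X_y$ meets every $U_j\cap U_j^*$.
\end{proof}

\begin{lem}\label{l-Phi}
Let $y_0\in Y$, and let $E\subset Z_{y_0}$ be a Borel set with $\lambda_{y_0}(E)>0$. There is a function $\Phi:\bigsqcup_{n\ge1}Z_Y^n\to[0,1]$, continuous on each $Z^n_Y$, such that:
\begin{itemize}
\item[(1)] $\Phi>0$ on $Z_Y^1=Z$;
\item[(2)] $\Phi(z_1,\dots,z_n)$ depends only on the set $\{z_1,\dots,z_n\}$;
\item[(3)] if $z\in Z^n_Y$ and $\Phi(z)>0$, then $z$ lies in the orbit closure of a point of $E^n$.
\end{itemize}
\end{lem}

\begin{proof}
We use Theorem \ref{t-group}. Fix $p_0\in P$ above $y_0$, and put $A=\{\gamma\in\Gamma:q(p_0\gamma)\in E\}$. Then $AL=A$ and $\vol(A)=\lambda_{y_0}(E)$. The map
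\[
P\times\Gamma^n\to Z^n_Y,\qquad(p,\gamma_1,\dots,\gamma_n)\mapsto(q(p\gamma_1),\dots,q(p\gamma_n))
\]
is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Define
\[
\Phi(q(p\gamma_1),\dots,q(p\gamma_n))=\vol\Big(\bigcap_{j=1}^nA\gamma_j^{-1}\Big).
\]
If $(p',\gamma'_1,\dots,\gamma_n')$ represents the same point, then $p'=p\kappa$ for some $\kappa\in\Gamma$. By freeness $\gamma_j'\in\kappa^{-1}\gamma_jL$, so $A(\gamma_j')^{-1}=A\gamma_j^{-1}\kappa$ for all $j$. Thus $\Phi$ is well defined. It is continuous because translation is continuous in $L^1(\Gamma)$. Properties (1) and (2) follow from the formula.

For (3), let $z=(q(p\gamma_j))_j$ and choose $\gamma\in\bigcap_jA\gamma_j^{-1}$. Then $z'=(q(p_0\gamma\gamma_j))_j$ belongs to $E^n$. Since $P$ is minimal, $p$ is in the orbit closure of $p_0\gamma$. Hence $z$ is in the orbit closure of $z'$.
\end{proof}

These lemmas give the following criterion.

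\begin{prop}\label{p-main}
Let $k\ge2$, and let $V_1,\dots,V_k\subset X$ be pairwise disjoint open sets. Suppose that $\lambda_{y_0}\big(\bigcap_i\pi(V_i)\big)>0$ for some $y_0\in Y$. Then $(V_1,\dots,V_k)$ has an infinite independence set.
\end{prop}

\begin{proof}
The set $E=Z_{y_0}\cap\bigcap_i\pi(V_i)$ is $\sigma$-compact, hence Borel. Let $\Phi$ be given by Lemma \ref{l-Phi}. Call a family $(U_1,\dots,U_n)$ of open sets \emph{admissible} if $\Phi(\pi(u))>0$ for some $u\in[U_1,\dots,U_n]$. The members of an admissible family are nonempty.

\begin{cl}\label{cl-split}
If $(U_1,\dots,U_n)$ is admissible, then for some $g\in G$ the family $(U_j\cap g^{-1}V_i)_{j\le n,\,i\le k}$ is admissible.
\end{cl}

Assume the claim. The one-element family $(X)$ is admissible by Lemma \ref{l-Phi}(1). Starting from it and applying the claim repeatedly, we obtain $g_1,g_2,\ldots$ satisfying \eqref{e-tree}. This proves the proposition.
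\end{proof}

\begin{proof}[Proof of Claim \ref{cl-split}]
Take $u\in[U_1,\dots,U_n]$ with $\Phi(\pi(u))>0$. Repeating each coordinate of $u$ exactly $k$ times does not change this value. By continuity, there are open sets $u_j\in D_j\subset U_j$ such that $\Phi\circ\pi>0$ at every point of
\[
\Omega=\{(w_{j,i})\in X_Y^{nk}:w_{j,i}\in D_j\text{ for all }j\le n,\ i\le k\}.
\]
Let $W=\overline{G\Omega}$. By Lemma \ref{l-sat},
\begin{equation}\label{e-W}
\{(w_{j,i})\in X_Y^{nk}:w_{j,i}\in D^*_j\text{ for all }j,i\}\subset W.
\end{equation}

By Lemma \ref{l-int}, there is $v\in[D_1,\dots,D_n]$ with $\pi(v_j)\in\Int\pi(D_j)$ for all $j$. Repeating the coordinates of $v$ gives a point of $\Omega$, so $\Phi(\pi(v))>0$. By Lemma \ref{l-Phi}(3), there are $z_1',\dots,z_n'\in E$ and $g_0\in G$ with $g_0z_j'\in\Int\pi(D_j)$ for all $j$.

By the definition of $E$, we can choose $x_{j,i}\in V_i\cap\pi^{-1}(z_j')$ for all $j,i$. All these points lie in $X_{y_0}$, so $x=(x_{j,i})\in X^{nk}_Y$. Moreover $g_0x_{j,i}\in D_j^*$. By \eqref{e-W} we have $g_0x\in W$, and therefore $x\in W$.

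Since the $V_i$ are open, there are $w\in\Omega$ and $g\in G$ with $gw_{j,i}\in V_i$ for all $j,i$. Then $w_{j,i}\in U_j\cap g^{-1}V_i$, and $\Phi(\pi(w))>0$ because $w\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rel}]
Fix a countable base of $X$. Let $B\subset Z$ be the union of the sets $\bigcap_i\pi(V_i)$, over all tuples $(V_1,\dots,V_k)$, $k\ge2$, of pairwise disjoint basic sets that have no infinite independence set. The fiber $\pi^{-1}(z)$ is an IT-set exactly when $z\notin B$. By Proposition \ref{p-main}, $\lambda_y(B)=0$ for every $y$.

Since $\supp\lambda_y=Z_y$, the set $Z\setminus B$ is dense. By Proposition \ref{p-KL}, a Hausdorff limit of closed IT-sets is an IT-set. So $Z\setminus B$ contains every continuity point of $z\mapsto\pi^{-1}(z)$, and it is residual by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-inv}]
Apply Theorem \ref{t-rel} with $Y$ a point. An IT-set has at most $N(X,G)$ elements, so $K(X,G)\le N(X,G)$. The other inequality is \eqref{e-Nh}.
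\end{proof}

\begin{proof}[Proof of Corollary \ref{c-dich}]
Part (1) follows from Theorem \ref{t-inv} and (F3). For (2), suppose that $K=K(X,G)$ is finite. The map $y\mapsto\pi_{eq}^{-1}(y)$ is Borel and equivariant, so
\[
\int_{X_{eq}}\frac1K\sum_{x\in\pi_{eq}^{-1}(y)}\delta_x\,d\nu(y)
\]
is an invariant measure on $X$.
\end{proof}

\section{Proof of Theorem \ref{t-all}}
We need an open extension to which Theorem \ref{t-rel} applies. The construction combines Glasner's lifting to an extension with a relatively invariant measure \cite{G75} and Veech's hyperspace modification \cite{V}, as is done for tame systems in \cite{G18}.

\begin{lem}\label{l-lift}
For every minimal system $(X,G)$ there are a minimal strongly proximal $G$-system $Y$ and a minimal subsystem $\widetilde X\subset X\times Y$ such that the projection $\phi:\widetilde X\to Y$ is open and has a relatively invariant measure.
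\end{lem}

\begin{proof}
Let $Q$ be minimal among the nonempty closed convex invariant subsets of $\mathcal M(X)$. By \cite[Theorem III.2.3]{G76}, the closure $Y_1$ of the set of extreme points of $Q$ is minimal and strongly proximal. The map $\mu\mapsto\supp\mu$ on $Y_1$ is equivariant and lower semicontinuous. By (F2), its set $Y_c$ of continuity points is residual, and it is invariant. Put
\[
Y=\overline{\{(\mu,\supp\mu):\mu\in Y_c\}}\subset Y_1\times2^X.
\]
The only point of $Y$ above $\mu\in Y_c$ is $(\mu,\supp\mu)$. A nonempty closed invariant subset of $Y$ projects onto $Y_1$, so it contains all these points. Hence $Y$ is minimal.

Let $\theta\in\mathcal M(Y)$ and $\mu\in Y_c$. Since $Y_1$ is minimal and strongly proximal, some measure in the orbit closure of $\theta$ projects to $\delta_\mu$. That measure is a Dirac mass. Hence $Y$ is strongly proximal.

Write $y\in Y$ as $(\mu_y,A_y)$. By (F4), $\mu_y(A_y)=1$ for all $y$. The set
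\[
\widetilde X=\{(x,y)\in X\times Y:x\in A_y\}
\]
is closed and invariant. Its projection $\phi$ to $Y$ is open, because $y\mapsto A_y$ is continuous. The map $y\mapsto\mu_y\times\delta_y$ is a relatively invariant measure.

It remains to prove that $\widetilde X$ is minimal. Let $M\subset\widetilde X$ be a minimal set, put $M[y]=\{x:(x,y)\in M\}$, and fix $y_1\in Y$. Since $M$ projects onto $X$, it carries a measure $\theta$ with first marginal $\mu_{y_1}$. Let $\theta'$ be the second marginal of $\theta$. Strong proximality, applied to $\frac12(\theta'+\delta_{y_1})$, gives $g_n\in G$ and $y_2\in Y$ with $g_n\theta'\to\delta_{y_2}$ and $g_ny_1\to y_2$. A limit point of $g_n\theta$ is a measure on $M$ with marginals $\mu_{y_2}$ and $\delta_{y_2}$. Thus $\mu_{y_2}(M[y_2])=1$.

By (F4) and (F5), $\mu_y(M[y])=1$ for all $y$. So $M[y]=A_y$ on the dense set of $y$ for which $A_y=\supp\mu_y$. As $\phi$ is open, $M$ is dense in $\widetilde X$, and hence $M=\widetilde X$.
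\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
Take $\phi:\widetilde X\to Y$ from Lemma \ref{l-lift}, and let $Z$ be its maximal isometric factor. This gives (1).

The first projection is injective on each $\pi^{-1}(z)\subset X\times\{\psi(z)\}$, and it sends IT-sets to IT-sets by Proposition \ref{p-KL}. So (2) follows from Theorem \ref{t-rel}, and (3) follows from (2) and (F3).

Finally, a relatively invariant measure for the map from $X$ to a point is the same thing as an invariant measure on $X$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{t-stat}}
A \emph{mean} on $G$ is a finitely additive probability measure $\omega$ defined on all subsets of $G$. Given open sets $V_1,\dots,V_R\subset X$, an open set $U$ and $J\subset\{1,\dots,R\}$, put
\[
S_J(U)=\{g\in G:gU\cap V_i\neq\emptyset\text{ for all }i\in J\},\qquad c_J=\inf_U\omega(S_J(U)),
\]
where the infimum is over nonempty open sets. We write $S_i$ and $c_i$ when $J=\{i\}$. Note that $S_J(U)$ increases with $U$.

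The criterion \cite[Proposition 3.1]{LWX} splits most members of a family of open sets at each step, and yields sequence entropy. The next criterion splits all of them, and yields an infinite independence set. It holds for every $G$-system and every mean.

\begin{prop}\label{p-mean}
Let $V_1,\dots,V_R$ be pairwise disjoint and $|J|\ge2$. If $c_J>0$, then $(V_i)_{i\in J}$ has an infinite independence set.
\end{prop}

\begin{proof}
Write $S=S_J$, $c=c_J$ and $k=|J|$. Call a nonempty open set $U$ \emph{$\delta$-stable} if $\omega(S(U)\setminus S(U'))\le\delta$ for all nonempty open $U'\subset U$. For $\delta>0$, every nonempty open set contains a $\delta$-stable one: take a nonempty open subset on which $\omega(S(\cdot))$ is within $\delta$ of its infimum over such subsets.

Put $\delta_n=c/(2k)^{n+1}$. We construct $g_1,g_2,\ldots\in G$ and $\delta_n$-stable sets $U_\sigma$, for $\sigma\in J^n$, such that
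\[
U_\sigma\subset\bigcap_{s=1}^ng_s^{-1}V_{\sigma(s)}\qquad\text{and}\qquad\omega(T_n)\ge\frac c{2^n},\quad\text{where }T_n=\bigcap_{\sigma\in J^n}S(U_\sigma).
\]
For $n=0$, any $\delta_0$-stable set will do. Given stage $n$, the set $T_n$ is nonempty, and we pick $g_{n+1}\in T_n$. For $\sigma\in J^n$ and $i\in J$, the open set $U_\sigma\cap g_{n+1}^{-1}V_i$ is nonempty. Choose a $\delta_{n+1}$-stable set $U_{\sigma i}$ inside it. Then
\[
\omega(T_n\setminus T_{n+1})\le\sum_{\sigma,i}\omega\big(S(U_\sigma)\setminus S(U_{\sigma i})\big)\le k^{n+1}\delta_n=\frac c{2^{n+1}}.
\]
So $\omega(T_{n+1})\ge c/2^{n+1}$, and the induction continues. The sequence $(g_s)$ satisfies \eqref{e-tree} for $(V_i)_{i\in J}$.
\end{proof}

From now on $(X,G)$ is minimal and $m$ is generating. Fix a nonprincipal ultrafilter $\mathfrak p$ on $\mathbb N$, and use the mean $\omega(S)=\mathfrak p\text{-}\lim_n m_n(S)$. Since $\|m_n*m-m_n\|_1\le2/n$ and $m$ is summable,
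\begin{equation}\label{e-omega}
\omega(S)=\sum_{h\in G}m(h)\,\omega(Sh^{-1})\quad\text{for all }S\subset G.
\end{equation}

\begin{lem}\label{l-const}
For every $x\in X$ and every $J$, the infimum of $\omega(S_J(U))$ over the open neighborhoods $U$ of $x$ equals $c_J$.
\end{lem}

\begin{proof}
Denote this infimum by $f(x)$. The function $f$ is upper semicontinuous, and $\inf f=c_J$. We have $S_J(U)h^{-1}=S_J(hU)$. Apply \eqref{e-omega} to $S_J(U)$ and let $U$ shrink to $x$. Dominated convergence gives $f(x)=\sum_hm(h)f(hx)$. Hence the nonempty closed set on which $f$ is maximal is mapped into itself by $\supp m$, and so by $G$. By minimality, $f$ is constant.
\end{proof}

We now estimate $\sum_ic_i$ from above and from below.

\begin{lem}\label{l-up}
If $V_1,\dots,V_R$ have pairwise disjoint closures, then $\sum_{i=1}^Rc_i\le N(X,G)$.
\end{lem}

\begin{proof}
We may assume that $N=N(X,G)$ is finite. By Propositions \ref{p-mean} and \ref{p-KL}, $c_J=0$ whenever $|J|=N+1$. Let $\epsilon>0$ and $x\in X$. By Lemma \ref{l-const}, there is a neighborhood $U$ of $x$ such that $T=\bigcup_{|J|=N+1}S_J(U)$ has $\omega(T)<\epsilon$. For $g\notin T$, the set $gU$ meets at most $N$ of the $V_i$. Therefore $\sum_ic_i\le\sum_i\omega(S_i(U))\le N+R\epsilon$.
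\end{proof}

Put $\eta(t)=-t\log t-(1-t)\log(1-t)$.

\begin{lem}\label{l-low}
Let $\mu$ be $m$-stationary and let $\alpha=\{A_1,\dots,A_r\}$ be a Borel partition. For $1\le i\le r$, let $C_i\subset A_i$ be compact and let $V_i\supset C_i$ be open. Put $C_0=X\setminus\bigcup_{i=1}^rC_i$ and $\delta=\mu(C_0)$. Then
\[
h^m_\mu(G,\alpha)\le\eta(\delta)+\delta\log r+\log\Big(\delta+\sum_{i=1}^rc_i\Big).
\]
\end{lem}

\begin{proof}
Let $\epsilon>0$. By Lemma \ref{l-const} and compactness, there is a finite Borel partition $\beta$ such that each $B\in\beta$ lies in an open set $U_B$ with $\sum_i\omega(S_i(U_B))<\sum_ic_i+\epsilon$. For $\mu(B)>0$, let $\mu_B$ be the normalized restriction of $\mu$ to $B$, and put
\[
t=t(g,B)=\mu_B(g^{-1}C_0),\qquad\ell=\ell(g,B)=|\{1\le i\le r:g\in S_i(U_B)\}|.
\]
The set $B\setminus g^{-1}C_0$ meets at most $\ell$ members of $g^{-1}\alpha$. Conditioning on the partition $\{g^{-1}C_0,\,X\setminus g^{-1}C_0\}$ gives
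\[
H_{\mu_B}(g^{-1}\alpha)\le\eta(t)+t\log r+\log(t+\ell).
\]
This includes the case $\ell=0$, since then $t=1$.

Average this inequality with the weights $m_n(g)\mu(B)$. By stationarity, the average of $t$ is exactly $\delta$. By concavity,
\begin{multline*}
\sum_gm_n(g)H_\mu(g^{-1}\alpha\mid\beta)\\
\le\eta(\delta)+\delta\log r+\log\Big(\delta+\sum_{B\in\beta}\mu(B)\sum_{i=1}^rm_n(S_i(U_B))\Big).
\end{multline*}
Take the limit along $\mathfrak p$, which is at least the lower limit. Then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-stat}]
Let $\mu_1,\dots,\mu_s$ be distinct ergodic $m$-stationary measures. For each $a\le s$, let $\alpha_a=\{A_{a,1},\dots,A_{a,r}\}$ be a Borel partition, with empty members allowed. Choose disjoint Borel sets $X_a$ with $\mu_a(X_a)=1$. By regularity, there are compact sets $C_{a,i}\subset A_{a,i}\cap X_a$ for which the numbers $\delta_a=1-\mu_a(\bigcup_iC_{a,i})$ are as small as we like.

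The $C_{a,i}$ are pairwise disjoint, so they have open neighborhoods $V_{a,i}$ with pairwise disjoint closures. Apply Lemma \ref{l-low} to each $\mu_a$, and Lemma \ref{l-up} to the whole family $(V_{a,i})$. This gives
\[
\sum_{a=1}^s\Big(e^{h^m_{\mu_a}(G,\alpha_a)-\eta(\delta_a)-\delta_a\log r}-\delta_a\Big)\le\sum_{a,i}c_{a,i}\le N(X,G).
\]
Let all $\delta_a\to0$. Then take the supremum over the partitions, and over the finite subsets of $\mathcal M^e_m(X,G)$. This proves the inequality. The last sentence of the theorem follows, because $h^m_\mu(G)\ge0$ and $\mathcal M^e_m(X,G)\neq\emptyset$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p-ent}}
Let $\mu$ be invariant. Let $\mathcal K$ be its Kronecker $\sigma$-algebra, consisting of the sets whose indicator has a precompact orbit in $L^2(\mu)$. We use two results from \cite[Appendices A and B]{LWX}:
\begin{itemize}
\item[(a)] every $G$-invariant function in $L^2(\mu\times\mu)$ is $\mathcal K\otimes\mathcal K$-measurable;
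\item[(b)] $h^*_\mu(G)=\sup_\alpha H_\mu(\alpha\mid\mathcal K)$.
\end{itemize}
By (b), it suffices to show that $h^m_\mu(G,\alpha)=H_\mu(\alpha\mid\mathcal K)$. The argument is an averaged version of the proof of (b) in \cite{LWX}.

Let $\xi$ be a finite $\mathcal K$-measurable partition and let $\epsilon>0$. The partitions $g^{-1}\xi$, $g\in G$, form a totally bounded set in the Rokhlin metric. The join $\beta$ of a finite $\epsilon$-net of this set satisfies $H_\mu(g^{-1}\xi\mid\beta)\le\epsilon$ for all $g$. Hence $H_\mu(g^{-1}\alpha\mid\beta)\le H_\mu(\alpha\mid\xi)+\epsilon$ for all $g$. Taking the infimum over $\xi$ and $\epsilon$ gives $h^m_\mu(G,\alpha)\le H_\mu(\alpha\mid\mathcal K)$.

For the converse, fix $\beta$. For $A\in\alpha$, put $f_A=\mathbb E_\mu(1_A\mid\mathcal K)$ and $u_A=1_A-f_A$. The operator $F\mapsto\sum_gm(g)\,F\circ(g\times g)$ is a contraction of $L^2(\mu\times\mu)$. By strict convexity, its fixed vectors are $G$-invariant, so by (a) they are orthogonal to $u_A\otimes u_A$. The mean ergodic theorem, tested against $1_B\otimes1_B$, now gives
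\begin{equation}\label{e-wm}
\lim_{n\to\infty}\sum_gm_n(g)\Big(\int_Bu_A\circ g\,d\mu\Big)^2=0\qquad(A\in\alpha,\ B\in\beta).
\end{equation}
With $\chi(t)=-t\log t$, we have
\[
H_\mu(g^{-1}\alpha\mid\beta)=\sum_{A,B}\mu(B)\,\chi\Big(\int1_A\circ g\,d\mu_B\Big).
\]
By \eqref{e-wm} and the uniform continuity of $\chi$ on $[0,1]$, replacing $1_A$ by $f_A$ changes the $m_n$-average of this expression by $o(1)$. After the replacement, concavity bounds the expression from below by
\[
\sum_A\int\chi(f_A\circ g)\,d\mu=H_\mu(\alpha\mid\mathcal K).
\]
Hence $h^m_\mu(G,\alpha)\ge H_\mu(\alpha\mid\mathcal K)$. \qed

\end{document}
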